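\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\title{$t\to bW$ in the NonCommutative Standard Model\\ to all orders in $\Theta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate top decay in the NonCommutative Standard Model (NCSM) without expanding in the noncommutativity matrix $\Theta$. When the Yukawa terms are kept, the Born amplitudes for $t\to bW$ and $t\to b\ell\nu$ are the Standard Model ones times a phase. The width, helicity fractions and spin correlations therefore have no Born level correction at any order in $\Theta$, and the limits of up to 1550 GeV previously drawn from them do not hold. A dependence on $\Theta$ appears with gluon emission. We obtain the $t\to bWg$ amplitude exactly in $\Theta$, and from it the complete ${\cal O}(\alpha_s)$ transverse plus rate for a massless $b$ quark. This rate has an anisotropy linear in $\Theta$. We give its quadratic correction and a bound on its shift that is valid for every $\Theta$.
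\end{abstract}

\section{Introduction}

The top quark is heavy enough to emit a real $W$ boson, and it does so before it can be bound into a hadron. The decay $t\to bW$ is thus a direct test of the charged current, and the helicity of the $W$ is especially useful. For a massless $b$ quark a $V-A$ vertex cannot produce positive helicity, so the transverse plus fraction $F_+=\Gamma_+/\Gamma$ vanishes at the Born level in the Standard Model (SM). Gluon emission raises it to about $10^{-3}$ \cite{fischer}. The ATLAS measurement is $F_+=-0.002\pm0.002\pm0.014$ \cite{atlas}.

One proposed source of deviations is a noncommutative space-time, with $[\hat x^\mu,\hat x^\nu]=i\Theta^{\mu\nu}$ and $\Theta$ real and constant. Fields are then multiplied with the Moyal product,
\begin{equation}
e^{ikx}\ast e^{iqx}=e^{-\frac i2k\wedge q}\,e^{i(k+q)x},\qquad k\wedge q\equiv\Theta^{\mu\nu}k_\mu q_\nu .
\end{equation}
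The NCSM \cite{ncsm} is built from this product and the Seiberg--Witten map \cite{sw}, which expresses noncommutative fields through ordinary ones.

Top decay in this model was studied by Mahajan \cite{mahajan}. He found corrections of order $\Theta^2$ to the width and the helicity fractions, and a limit of order 100 GeV on the scale $\Lambda_{NC}\sim|\Theta|^{-1/2}$. Mohammadi Najafabadi \cite{najaf08} later quoted $\Lambda_{NC}\geq625$ GeV from the width and $\Lambda_{NC}\geq1550$ GeV from $F_+$. To our knowledge these are the strongest limits claimed from this decay. Deviations in the lepton distributions, persisting up to scales of 1--2 TeV, were reported in \cite{najaf06,rezaei}. All four calculations stop at order $\Theta^2$, and all use the $Wtb$ vertex that comes from the quark kinetic terms alone.

The Yukawa terms also contribute to this vertex, as Meli\'c et al.\ showed at first order \cite{melic1}. In this note we keep the whole action and work to all orders in $\Theta$. We first show that the Born level corrections cancel, for arbitrary quark masses. We then calculate the effect that takes their place in $F_+$. It is of order $\alpha_s$, comes entirely from $t\to bWg$, and needs no counterterm.

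Several ingredients are taken from earlier work. The $\Theta$-exact map for the Higgs field is that of Mart\'\i n and Navarro \cite{martin}. The cancellation of map-induced vertices in tree amplitudes was established for noncommutative QED in \cite{you}, and we use the same idea for the fermions. The quark--$W$--gluon vertex is known at first order in $\Theta$ \cite{melic2} and has been applied at that order to $W+$jet production \cite{wjet}. The absence of a one-loop contribution to $\Gamma_+$ in the SM was noted in \cite{fischer}.

\section{Noncommutative corrections to $t\to bW$}

The quark part of the action \cite{ncsm,melic1} is
\begin{equation}\label{action}
S=\int d^4x\Big[\bar{\hat\psi}_L\ast(i\slashed\partial+\hat{\slashed V})\ast\hat\psi_L
+\bar{\hat\psi}_R\ast(i\slashed\partial+\hat{\slashed V}{}')\ast\hat\psi_R
-\big(\bar{\hat\psi}_L\ast\hat\Phi\ast m\,\hat\psi_R+{\rm h.c.}\big)\Big].
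\end{equation}
Here $\psi=(t,b)$ and $m={\rm diag}(m_t,m_b)$. The gauge fields $V$ and $V'$ act on the left- and right-handed quarks and include the couplings. The $2\times2$ matrix $\Phi$ is formed from the Higgs doublet and its conjugate. We use the unitary gauge, in which $\Phi=1+H/v$. The maps do not act on generation indices, so the factor $V_{tb}$ arises as in the SM. The lepton action has the same form.

The hatted bosons are the solutions at $h=1$ of \cite{sw,martin}
\begin{align}
\partial_h\hat V_\mu&=-\tfrac14\Theta^{\rho\sigma}\{\hat V_\rho,\partial_\sigma\hat V_\mu+\hat F_{\sigma\mu}\},\label{flowV}\\
\partial_h\hat\Phi&=-\tfrac12\Theta^{\rho\sigma}\big(\hat V_\rho\partial_\sigma\hat\Phi+\partial_\sigma\hat\Phi\,\hat V'_\rho\big)
+\tfrac i4\Theta^{\rho\sigma}\big(\hat V_\rho\hat V_\sigma\hat\Phi+\hat\Phi\hat V'_\rho\hat V'_\sigma-2\hat V_\rho\hat\Phi\hat V'_\sigma\big),\label{flowP}
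\end{align}
and likewise for $\hat V'$. All products here are Moyal products with matrix $h\Theta$, and the fields at $h=0$ are the ordinary ones. The fermion map is linear in the fermion:
\begin{equation}\label{Z}
\hat\psi=Z\psi,\qquad Z=1-\tfrac12\Theta^{\rho\sigma}V_\rho\partial_\sigma+\dots,
\end{equation}
with $V'$ in place of $V$ for $\psi_R$. Every term of $Z-1$ contains a gauge field. At first order these are the standard maps of the NCSM \cite{melic1}. We use covariant Feynman rules. Our amplitudes are entire functions of $\Theta$, so each result can also be read order by order.

\paragraph{The Born amplitude.}
Count the gauge fields and $H$ as boson fields. Since $\partial_\sigma\Phi$ vanishes in the vacuum, every term on the right of (\ref{flowV}) and (\ref{flowP}) contains at least two of them. Hence
\begin{equation}\label{two}
\hat V=V+{\cal O}(2),\qquad \hat V'=V'+{\cal O}(2),\qquad\hat\Phi=\Phi+{\cal O}(2),
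\end{equation}
where ${\cal O}(2)$ denotes terms with two or more boson fields.

The boson propagators are those of the SM. Up to a constant, the bosonic action is a sum of integrated squares of the field strengths, the covariant derivative of the Higgs doublet $\hat\phi$, and $\hat\phi^\dagger\ast\hat\phi-v^2/2$. Each of these vanishes in the vacuum, so only its linear part enters the quadratic action. By (\ref{two}) that part is independent of $\Theta$, and $\int f\ast g=\int fg$.

The fermion map drops out of on-shell tree amplitudes. Let $\hat{\cal D}$ be the operator between the hatted fermions in (\ref{action}), in a given boson background. The propagator of the ordinary fermions is $Z^{-1}\hat{\cal D}^{-1}\bar Z^{-1}$. Each term of $Z^{-1}-1$ carries some boson momentum, and its kernel has no poles. The adjacent fermion propagator then carries a shifted momentum, so the term has no pole at the mass shell of the external fermion. The reduction formula removes it, and the same holds for $\bar Z^{-1}-1$. This is the usual invariance under field redefinitions \cite{kos}. It applies to each fermion line separately, whether or not the bosons are on shell.

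We may therefore take $\hat\psi$ as the fermion field. By (\ref{two}), the only vertex with two fermions and one $W$ is then $\bar{\hat\psi}_L\ast\slashed W\ast\hat\psi_L$. For $t(p)\to b(p_b)W(q)$, with $w=\epsilon^*(q)$ and $P_{L,R}=(1\mp\gamma_5)/2$, this gives
\begin{equation}\label{born}
{\cal M}(t\to bW)=e^{\frac i2q\wedge p}\,\frac{gV_{tb}}{\sqrt2}\,\bar u_b\slashed wP_Lu_t
=e^{\frac i2q\wedge p}\,{\cal M}_{SM}.
\end{equation}
The decay $t\to b\ell^+\nu$ has a single diagram, with one more such vertex. For any virtuality of the $W$,
\begin{equation}\label{bornl}
{\cal M}(t\to b\ell^+\nu)=e^{\frac i2q\wedge(p+p_\ell)}\,{\cal M}_{SM}.
\end{equation}

These results hold for all masses and all $\Theta$, including $\Theta^{0i}\neq0$. The phases do not depend on the spins. \emph{The Born level width, the helicity fractions, and all spin and angular correlations are therefore exactly those of the SM.} The argument uses only (\ref{two}), so it covers every fermion map and every boson map with that property.

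It is instructive to see the cancellation in ordinary fields. At first order the kinetic term contributes the vertex
\[
-\tfrac i2\big[(q\wedge w)\slashed p+(w\wedge p)\slashed q+(p\wedge q)\slashed w\big]P_L .
\]
Between on-shell spinors this equals
\begin{equation}\label{kin}
\tfrac i2(q\wedge p)\slashed wP_L-\tfrac i2\big[m_t(w\wedge p_b)P_R-m_b(w\wedge p)P_L\big].
\end{equation}
The bracket contains the two chirality-flipping structures found in \cite{mahajan}. However, inserting (\ref{Z}) into the mass terms $-m_t\bar{\hat t}_L\hat t_R-m_b\bar{\hat b}_R\hat b_L$ gives
\begin{equation}
+\tfrac i2\big[m_t(w\wedge p_b)P_R-m_b(w\wedge p)P_L\big],
\end{equation}
which cancels it. What remains of (\ref{kin}) is the first-order term of the phase in (\ref{born}). Its square cancels in the rate against the interference of the second-order term with the SM amplitude.

\paragraph{The radiative amplitude.}
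Consider now $t(p)\to b(p_b)W(q)g(k)$, with $a=\epsilon^*(k)$. No diagram contains a three-boson vertex. Colour conservation would force its third leg to be a gluon, and charge conservation forbids a $Wgg$ vertex. The result is thus the same for the minimal and non-minimal gauge sectors of the NCSM.

We need the terms of the maps that contain one $W$ and one gluon. Put $V=G+W$ and $V'=G$, with $W_\mu=w_\mu e^{iqx}$ and $G_\mu=a_\mu e^{ikx}$. The isospin and colour matrices commute and are suppressed. Define
\begin{equation}
\kappa=\tfrac12\,k\wedge q,\qquad j=\frac{\sin\kappa}{\kappa}.
\end{equation}
An anticommutator of the two waves gives $2\cos h\kappa$, whose integral over $h$ is $2j$. This is the factor familiar from open Wilson lines \cite{mehen}. Equations (\ref{flowV}) and (\ref{flowP}) give
\begin{align}
\hat V_\mu&\supset-ij\big[(w\wedge k)a_\mu+(a\wedge q)w_\mu+\tfrac12(w\wedge a)(q-k)_\mu\big]e^{i(q+k)x},\label{V2}\\
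\hat\Phi&\supset i\chi,\qquad
\chi=\tfrac14\int_0^1\!dh\,\Theta^{\rho\sigma}\{G_\rho,W_\sigma\}=\tfrac j2(a\wedge w)\,e^{i(q+k)x}.
\end{align}
As a functional of the Hermitian fields, $\chi$ is Hermitian. The redefinition $\hat\psi_L\to(1+i\chi)\ast\hat\psi_L$ therefore removes it from the Yukawa term. This adds $-\partial_\mu\chi$ to (\ref{V2}), which turns $\frac12(q-k)_\mu$ into $-k_\mu$.

We omit the couplings, the colour matrix and the overall phase $e^{\frac i2(q+k)\wedge p}$. The two emission diagrams and the contact term then sum to
\begin{equation}\label{rad}
M=e^{i\kappa}M_t+e^{-i\kappa}M_b-ijN,
\end{equation}
where
\begin{gather}
M_t=\frac{\bar u_b\slashed wP_L(\slashed p-\slashed k+m_t)\slashed au_t}{2p\cdot k},\qquad
M_b=-\frac{\bar u_b\slashed a(\slashed p_b+\slashed k+m_b)\slashed wP_Lu_t}{2p_b\cdot k},\nonumber\\
N=\bar u_b\big[(a\wedge q)\slashed w+(w\wedge k)\slashed a-(w\wedge a)\slashed k\big]P_Lu_t .
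\end{gather}
This is exact in $\Theta$ for all masses and helicities. Under $a\to k$, the quantities $M_t$, $M_b$ and $N$ become $1$, $-1$ and $2\kappa$ times $\bar u_b\slashed wP_Lu_t$. So $M$ vanishes, as gauge invariance requires.

Let $M_0=M_t+M_b$ be the SM amplitude, and let $X=-2\kappa M_b-N$, which is linear in $\Theta$. Then $M=e^{i\kappa}M_0+ijX$. Summing its square over any set of spin states gives
\begin{gather}
\sum|M|^2=\sum|M_0|^2+\frac{\sin2\kappa}{2\kappa}\,L+\frac{\sin^2\kappa}{\kappa^2}\,Q,\label{square}\\
L=-2\sum{\rm Im}(M_0^*X),\qquad Q=\sum\big[|X|^2+2\kappa\,{\rm Re}(M_0^*X)\big].\nonumber
\end{gather}
The whole $\Theta$ dependence is thus fixed by $\kappa$, a linear form $L$ and a quadratic form $Q$.

\paragraph{The transverse plus rate.}
From here on $m_b=0$. By (\ref{born}), the Born amplitude for a $W$ of positive helicity vanishes for every $\Theta$ and either top spin. One-loop amplitudes and counterterms have nothing to interfere with, and they first enter $\Gamma_+$ at order $\alpha_s^2$. Hence (\ref{rad}) gives the complete ${\cal O}(\alpha_s)$ rate.

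We work in the top rest frame, set $m_t=1$ and $r=m_W^2/m_t^2$, and take the $z$ axis along $\mathbf q$. Define
\begin{gather}
q_\pm=q^0\pm|\mathbf q|,\qquad\alpha=1-q_+,\qquad\beta=1-q_-,\qquad s=\mu^2=\alpha\beta,\nonumber\\
\Delta=\beta-\alpha,\qquad\tau=q_++q_-,\qquad R=\alpha q_-+\beta q_+ .
\end{gather}
Here $s=(p_b+k)^2$, $q_+q_-=r$ and $0\le\alpha\le1-\sqrt r$. With $0\le y\le1$, $c=\sqrt{1-y}$ and $d=\sqrt y$, the gluon momentum is
\begin{equation}
k^0+k_z=\alpha c^2,\quad k^0-k_z=\beta d^2,\quad k_x=\mu cd,\quad k_y=0,\quad\Omega\equiv2k^0=\alpha+\Delta y .
\end{equation}
The three-body phase space is $\Delta\,ds\,dy/(128\pi^3)$ times an average $\langle\cdots\rangle$ over the orientation of these axes. The Born width is $\Gamma_0=g^2|V_{tb}|^2(1-r)^2(1+2r)/(64\pi r)$. Including the colour factor $4/3$ and the top spin average, we have at this order
\begin{equation}\label{rate}
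F_+=\frac{\Gamma_+}{\Gamma_0}={\cal N}\int\Delta\,ds\,dy\,\Big\langle\sum|M|^2\Big\rangle,\qquad
{\cal N}=\frac{\alpha_s}{3\pi}\,\frac{r}{(1-r)^2(1+2r)} .
\end{equation}
The sum runs over the top spin and the gluon helicity $\lambda$.

To evaluate the amplitudes, write $\bar v=v^0+\mathbf v\cdot\boldsymbol\sigma$ and $\tilde v=v^0-\mathbf v\cdot\boldsymbol\sigma$ for a four-vector $v$. Introduce the two-component columns
\[
\zeta=(\sqrt\alpha\,c,\sqrt\beta\,d),\quad\zeta'=(-\sqrt\alpha\,d,\sqrt\beta\,c),\quad
\eta=(\sqrt\beta\,c,\sqrt\alpha\,d),\quad\eta'=(-\sqrt\beta\,d,\sqrt\alpha\,c).
\]
They satisfy $\eta^T\zeta=\eta'^T\zeta'=\mu$ and $\eta^T\zeta'=\eta'^T\zeta=0$. We have $\bar k=\zeta\zeta^T$ and $\tilde k=\eta'\eta'^T$, and $\eta$ is the $b$ quark spinor. The polarizations are
\[
\bar w=\sqrt2\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\bar a_+=\frac{\sqrt2}{\mu}\zeta'\zeta^T,\qquad\bar a_-=\frac{\sqrt2}{\mu}\zeta\zeta'^T,
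\]
so that $a\cdot p_b=0$ and $a^0=\Delta cd/(\sqrt2\mu)$. For a top spinor $\xi$,
\begin{gather}
M_t=\eta^T\bar w(2a^0-\tilde k\bar a)\xi/\Omega,\qquad M_b=-\eta^T\bar a\tilde k\bar w\xi/s,\nonumber\\
N=\eta^T\big[(a\wedge q)\bar w+(w\wedge k)\bar a-(w\wedge a)\bar k\big]\xi .\label{twocomp}
\end{gather}
The only nonzero $M_b$ is $-2c/\sqrt\beta$, for $\lambda=-$ and top spin up along $z$.

Write $\Theta^{0i}=E^i$ and $\Theta^{ij}=\epsilon^{ijk}B^k$ in the top rest frame, and set
\[
U_\pm=(E_x-iE_y)\pm i(B_x-iB_y),\qquad T=q_-U_++q_+U_-,\qquad S=\beta U_+-\alpha U_- .
\]
From $v\wedge v'=\mathbf B\cdot(\mathbf v\times\mathbf v')-\mathbf E\cdot(v^0\mathbf v'-v'^0\mathbf v)$ one finds
\begin{align}
4\kappa&=(\alpha q_--Ry)E_z+\mu cd\,{\rm Re}\,T,\nonumber\\
2\sqrt2\,a_+\wedge q&=-2cdRE_z/\mu+c^2T-d^2T^*,\nonumber\\
2\sqrt2\,w\wedge k&=\beta d^2U_++\alpha c^2U_-+2i\mu cdB_z,\nonumber\\
2\,w\wedge a_\lambda&=cdS/\mu+i(c^2-d^2-\lambda)B_z .
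\end{align}
The product $a_-\wedge q$ follows by exchanging $T$ and $T^*$. Substitution in (\ref{twocomp}) gives
\begin{equation}\label{amps}
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|l}
\lambda,\ \text{spin}&M_0&\qquad\qquad X\\ \hline
-\ \uparrow&-\dfrac{2\alpha c}{\sqrt\beta\,\Omega}&\dfrac{\alpha c}{\sqrt\beta}(q_-E_z+i\beta B_z)+\dfrac{\sqrt\alpha\,d}{2}(U_++q_+U_-)\\
-\ \downarrow&0&-\dfrac{\alpha\sqrt\beta\,c}{2}\,U_-\\
+\ \uparrow&\dfrac{2(\Delta+s)cd^2}{\sqrt\beta\,\Omega}&\dfrac{cd^2}{\sqrt\beta}(RE_z-isB_z)-\dfrac{\sqrt\alpha\,d}{2}\big[c^2(T-S)-d^2T^*\big]\\
+\ \downarrow&\dfrac{2\sqrt\alpha\,\beta d^3}{\Omega}&\dfrac{\sqrt\beta\,cd^2}{2}\,S-i\sqrt\alpha\,\beta d^3B_z
\end{array}
\end{equation}
Since $\Omega\ge\alpha$, $\Omega\geq\beta y$ and $\beta\ge1-\sqrt r$, every entry is bounded. There is no soft or collinear divergence. Equations (\ref{square}), (\ref{rate}) and (\ref{amps}) give the transverse plus rate exactly in $\Theta$.

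\paragraph{The linear and quadratic terms.}
The integrals over $y$ needed below are
\[
K_n=\int_0^1\frac{y^n\,dy}{\Omega},\qquad J_n=K_n-K_{n+1}.
\]
They follow from $K_0=\ln(\beta/\alpha)/\Delta$ and $\Delta K_{n+1}=1/(n+1)-\alpha K_n$. We also put $f_0=\int dy\sum M_0^2$.

Fix the direction $\mathbf n$ of the $W$ and average over the azimuth of the gluon. Of $L$, only the term in $B_z=\mathbf B\cdot\mathbf n$ survives. From (\ref{amps}), its integral over $y$ is $f_1B_z$, with
\begin{equation}
f_1=4\alpha\big[\alpha J_0+(\Delta+s)J_2+\beta^2K_3\big]\geq0 .
\end{equation}
In the full orientation average, every term odd in $\Theta$ vanishes. The reason is that a rotation by $\pi$ about an axis normal to both $\mathbf E$ and $\mathbf B$ reverses both vectors. The second term of (\ref{square}) therefore does not contribute to $F_+$ at any order.

Next consider $Q$. Both $\kappa$ and ${\rm Re}\,X$ depend only on $E_x,E_z,B_y$, while ${\rm Im}\,X$ depends only on $E_y,B_x,B_z$. No product $E_iB_i$ with equal indices occurs, so $\langle Q\rangle$ has no term in $\mathbf E\cdot\mathbf B$. The coefficients of $E_z^2$ and $B_z^2$ in $Q$ are, respectively,
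\begin{gather}
\frac{\alpha y(1-y)}{\Omega}\big[\alpha\tau q_-+R(\tau+\alpha q_-)y-R^2y^2\big],\nonumber\\
\alpha^2\beta(1-y)(1+y^2)+\alpha\beta^2y^3 .\label{Qz}
\end{gather}
The transverse components enter through $Y=E_x-iE_y$ or $Y=i(B_x-iB_y)$. In either case $U_-=\pm Y$ and $(T,\,S,\,U_++q_+U_-)=(z_1,z_2,z_3)\,Y$, where
\[
(z_1,z_2,z_3)=(\tau,\,\Delta,\,1+q_+)\ \text{ for }\mathbf E,\qquad
(z_1,z_2,z_3)=(-\Delta,\,\alpha+\beta,\,\alpha)\ \text{ for }\mathbf B .
\]
The coefficients of the two squared transverse components add up to
\begin{align}
&\tfrac12\Big\{\alpha z_3^2y+\alpha^2\beta(1-y)+\alpha y\big[(z_1-z_2)^2(1-y)^2+z_1^2y^2\big]+\beta z_2^2y^2(1-y)\Big\}\nonumber\\
&+\frac{\alpha z_1y(1-y)}{2\Omega}\Big\{\beta^2z_2y^2-\alpha z_3-(\Delta+s)y\big[(z_1-z_2)(1-y)-z_1y\big]\Big\}.\label{Qt}
\end{align}
Adding (\ref{Qz}) and (\ref{Qt}) and integrating gives $\int dy\,\langle Q\rangle=\frac13(f_E|\mathbf E|^2+f_B|\mathbf B|^2)$, with
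\begin{align}
f_B={}&\frac{9\alpha^3+15\alpha^2\beta+15\alpha\beta^2+\beta^3}{24}\nonumber\\
&+\frac{\alpha\Delta}{2}\big[\alpha^2J_1-2\beta(\Delta+s)J_2+\Delta(3\beta-\alpha-\beta\Delta)J_3\big],\\
f_E={}&\frac{\alpha(1+q_+)^2+\alpha^2\beta}{4}+\frac{\alpha q_-^2}{6}+\frac{\alpha\tau^2}{8}+\frac{\beta\Delta^2}{24}
+\frac{\alpha^2\tau}{2}(2q_--1-q_+)J_1\nonumber\\
&+\alpha\big[R(\tau+\alpha q_-)-\tau q_-(\Delta+s)\big]J_2\nonumber\\
&+\alpha\Big[\frac\tau2(\Delta+s)(\tau+2q_-)+\frac\tau2\beta^2\Delta-R^2\Big]J_3 .
\end{align}
For $i=0,1,E,B$ define
\[
I_i=\int\Delta\,ds\,f_i=\int_0^{1-\sqrt r}d\alpha\,\frac{\Delta^2}{q_+}\,f_i .
\]
Restoring $m_t$, and writing $d^2n$ for the solid angle of the $W$, we obtain
\begin{align}
\frac{4\pi}{\Gamma_0}\frac{d\Gamma_+}{d^2n}&={\cal N}\big[I_0+I_1\,m_t^2\,\mathbf B\cdot\mathbf n+{\cal O}(\Theta^2)\big],\label{lin}\\
\delta F_+\equiv F_+-F_+^{SM}&=\frac{{\cal N}m_t^4}{3}\big[I_E|\mathbf E|^2+I_B|\mathbf B|^2\big]+{\cal O}(\Theta^4).\label{quad}
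\end{align}

For numbers we take $m_t=172.5$ GeV, $m_W=80.4$ GeV and $\alpha_s=0.108$, so that ${\cal N}=2.83\times10^{-3}$. A five-point Gauss rule in $\alpha$, worked by hand, gives the following values. The weights include the factor $\Delta^2/q_+$.
\[
\begin{array}{c|ccccc|c}
\alpha&0.0250&0.1232&0.2670&0.4107&0.5089&\\
\text{weight}&0.03670&0.05766&0.03951&0.01056&0.00031&I_i\\ \hline
f_0&2.148&2.067&2.508&3.256&4.13&0.333\\
f_1&0.0498&0.2918&0.6928&1.106&1.38&0.0581\\
f_E&0.0520&0.1572&0.2700&0.3534&0.405&0.0255\\
f_B&0.0283&0.0658&0.1324&0.2048&0.246&0.0123
\end{array}
\]
The first row gives $F_+^{SM}={\cal N}I_0=9.4\times10^{-4}$. This agrees with the closed formula of \cite{fischer} at the same masses, which checks the normalization and the quadrature. To leading order in $\Theta$, the other rows give
\begin{equation}\label{numbers}
\frac{d\Gamma_+}{d^2n}\propto1+0.17\,m_t^2\,\mathbf B\cdot\mathbf n,\qquad
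\delta F_+=\big(2.4\,|\mathbf E|^2+1.2\,|\mathbf B|^2\big)\,m_t^4\times10^{-5}.
\end{equation}
Positive-helicity $W^+$ bosons are thus emitted preferentially along $\mathbf B$, an effect of order $\Lambda_{NC}^{-2}$.

\paragraph{A bound for all $\Theta$.}
The expansion (\ref{quad}) fails at low scales, but the exact rate can still be bounded. Since $Q=\sum|X+\kappa M_0|^2-\kappa^2\sum M_0^2$ and $j^2\le1$,
\begin{equation}\label{ineq}
-\kappa^2\sum M_0^2\ \le\ j^2Q\ \le\ Q+\kappa^2\sum M_0^2 .
\end{equation}
In units $m_t=1$, the vectors $k^0\mathbf q-q^0\mathbf k$ and $\mathbf k\times\mathbf q$ are orthogonal, and each has length at most
\[
k^0q_+\le\tfrac12\beta q_+=\tfrac12(q_+-r)\le\tfrac12(1-r).
\]
Define the scale by $\Lambda_{NC}^{-4}=|\mathbf E|^2+|\mathbf B|^2$. Then $\langle\kappa^2\rangle\le(1-r)^2/(48\Lambda_{NC}^4)$. Averaging and integrating (\ref{ineq}), we find that for every $\Theta$ the ${\cal O}(\alpha_s)$ shift obeys
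\begin{equation}\label{bound}
|\delta F_+|\le{\cal N}\left[\frac{\max(I_E,I_B)}{3}+\frac{(1-r)^2I_0}{48}\right]\frac{m_t^4}{\Lambda_{NC}^4}
<4\times10^{-5}\,\frac{m_t^4}{\Lambda_{NC}^4}.
\end{equation}

At $\Lambda_{NC}=1550$ GeV this is below $10^{-8}$, whereas \cite{najaf08} associates that scale with $F_+=0.1$. A shift as large as the present uncertainty of $0.014$ requires $\Lambda_{NC}<40$ GeV in the top rest frame. A boost with Lorentz factor $\gamma$ increases $|\mathbf E|^2+|\mathbf B|^2$ by at most a factor $4\gamma^2$. The corresponding laboratory scale is therefore below $40\sqrt{2\gamma}$ GeV.

\section{Conclusions}

In the NCSM the Born amplitudes for $t\to bW$ and $t\to b\ell\nu$ depend on $\Theta$ only through an overall phase. The corrections reported in \cite{mahajan,najaf08,najaf06,rezaei} disappear when the full action is used, and so do the limits based on them. Gluon emission does produce an observable dependence. Equation (\ref{rad}) gives its amplitude to all orders in $\Theta$. For the transverse plus rate it leads to the anisotropy (\ref{lin}), the shift (\ref{quad}) and the bound (\ref{bound}). The effect is far too small for present helicity measurements to test the TeV scale.

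Two restrictions should be kept in mind. First, the Seiberg--Witten map is not unique \cite{ohl}, and our radiative results refer to the standard solution (\ref{flowV}), (\ref{flowP}). The Born result is more general, but it can be evaded by adding to $\hat\Phi$ a term such as $\Theta^{\rho\sigma}F_{\rho\sigma}\Phi$, which violates (\ref{two}). Such a term is a new operator with a free coefficient, and it is absent from the action used in the earlier studies. Second, we have not calculated photon emission, the ${\cal O}(\alpha_s^2)$ terms of $\Gamma_+$, or the ${\cal O}(\alpha_s)$ corrections to the other helicity rates. The last two involve loops and their counterterms, and they are not covered by (\ref{bound}).

\end{document}
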